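\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\disp}{disp}

\title{The Optimal Rate of Convergence of Brownian Motions\\
Under Riemannian Curvature--Dimension Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

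\begin{abstract}
If two compact RCD$^*(K,N)$ spaces are $\e$-close in the $L^\infty$-Gromov--Wasserstein
sense, we show that their Brownian motions can be coupled to stay within $\sqrt\e$ of
each other, and that their heat kernels differ by at most $\e$, both up to powers of
$\log(1/\e)$. The constants depend only on $K$ and $N$. The exponent $1/2$ is optimal
for the Prokhorov distance on path space. Without a dimension bound there is no modulus
of continuity at all, even for flat tori of bounded diameter.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
The aim of this paper is to determine how fast Brownian motions converge when the
underlying spaces do. Suzuki \cite{Suz19} proved that, under Riemannian
Curvature-Dimension (RCD) conditions, measured Gromov convergence of spaces is equivalent
to weak convergence of their Brownian motions. Thus the map which sends a space to the law
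of its Brownian motion is continuous. The proof uses compactness and gives no rate. This
leaves the following question.
\begin{enumerate}
\item[(Q)] Suppose that two spaces with Ricci curvature bounded from below are $\e$-close.
How close can their Brownian paths be kept? Does the answer depend on the dimension, or on
how singular or collapsed the spaces are?
\end{enumerate}

There are two difficulties. First, the hypothesis compares only distances and measures. It
provides no differentiable map between the spaces, which may have different topologies and
dimensions. Hence there are no coefficients to compare and no common driving noise. Second,
a comparison of transition probabilities is not enough. To follow a path with precision
$r$, one has to couple about $r^{-2}$ steps. Even if each step is coupled with an error of
order $\e$, the sum of the errors is $\e r^{-2}$, and the best choice of $r$ gives only
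$\e^{1/3}$.

We answer (Q) for compact spaces, up to logarithmic factors. The heat kernel depends on the
space in an almost Lipschitz way. Because of reversibility, the errors made in successive
steps cancel like martingale increments, and the paths can be kept within about $\sqrt\e$.
This rate is uniform over singular and collapsed spaces, and it cannot be improved because
of short non-contractible loops. The same obstruction shows that, in contrast with the
qualitative theory, a dimension bound is indispensable.

\subsection{Main Results}
Throughout, $K\le0$ and $1<N<\infty$. All spaces are compact, and all reference measures
are probability measures with full support. The Brownian motion $B^X$ on $X$ is the
diffusion generated by the Laplacian, and $p^X_t(x,x')$ is its transition density.

\begin{asmp}\label{asmp}
$(X,d,m_X)$ and $(Y,d,m_Y)$ are RCD$^*(K,N)$ spaces, isometrically embedded in a metric
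space $(Z,d)$. For some $0<\e\le1/4$, there is a coupling $q$ of $m_X$ and $m_Y$ which is
concentrated on
\[
\Omega:=\{(x,y)\in X\times Y: d(x,y)\le\e\}.
\]
We write $L:=\log(1/\e)$.
\end{asmp}

In other words $W_\infty(m_X,m_Y)\le\e$. The infimum of such $\e$ over all embeddings is,
up to a constant factor, the $L^\infty$-Gromov--Wasserstein distance \cite{Mem11}. On
RCD$^*(K,N)$ spaces of bounded diameter it metrizes the measured Gromov--Hausdorff
convergence (see Corollary \ref{cor}). Our main theorem is the following.

\begin{thm}[Strong Approximation of Brownian Motions]\label{thm:path}
For every $M\ge1$ there is $C=C(K,N,M)$ with the following property. Under Assumption
\ref{asmp}, for every $(x,y)\in\Omega$, the Brownian motions starting at $x$ and $y$ can be
coupled so that
\[
\PP\Bigl(\sup_{0\le t\le1}d(B^X_t,B^Y_t)>C\sqrt\e\,L^{N+7}\Bigr)\le\e^M .
\]
In particular, the Prokhorov distance between their laws on $C([0,1];Z)$ is at most
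$C(K,N)\sqrt\e\,L^{N+7}$.
\end{thm}

No bound on diameters or volumes enters the constant. By scaling, the error on a time
interval $[0,T]$ is $(\e\sqrt T)^{1/2}$ up to logarithms, with a constant depending on
$KT$, $N$ and $M$. At a fixed time the exponent is twice as good.

\begin{thm}[Almost Lipschitz Stability of Heat Kernels]\label{thm:heat}
Suppose that Assumption \ref{asmp} holds, and let $0<t\le1$ and $(x,y)\in\Omega$.
\begin{enumerate}
\item[(i)] There is $C=C(K,N)$ so that
\[
W_1\bigl(p^X_t(x,\cdot)m_X,\ p^Y_t(y,\cdot)m_Y\bigr)\le C\e L^{2N+7}.
\]
\item[(ii)] For every $M\ge1$ there is $C=C(K,N,M)$ so that, if
$\delta:=C\e L^{2N+10}/\sqrt t\le1$, then
\[
\Bigl|\frac{p^Y_t(y,y')}{p^X_t(x,x')}-1\Bigr|\le\delta
\quad\text{for all $(x',y')\in\Omega$ with }d(x,x')\le M\sqrt{tL}.
\]
\end{enumerate}
\end{thm}

Next we give a rate under the weaker hypothesis used in \cite{Suz19}.

\begin{cor}\label{cor}
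Let $X,Y\subset Z$ be RCD$^*(K,N)$ spaces of diameter at most $D$. Suppose that the
Prokhorov distance between $m_X$ and $m_Y$ is less than $\beta\le1/4$. Then
$W_\infty(m_X,m_Y)\le C\beta^{1/N}$. If $d(x,y)\le\beta^{1/N}$, then the Prokhorov distance
between the laws of the Brownian motions starting at $x$ and $y$ is at most
$C\beta^{1/(2N)}\log^{N+7}(1/\beta)$. Here $C=C(K,N,D)$.
\end{cor}

Finally, neither the exponent nor the dimension bound in Theorem \ref{thm:path} can be
improved, even by a better choice of the embeddings.

\begin{thm}[Optimality]\label{thm:opt}
\begin{enumerate}
\item[(i)] There is $c>0$ with the following property. For every small $\e$ there are two
circles $X,Y$ which satisfy Assumption \ref{asmp} in some embedding, and such that, in
every embedding with Hausdorff distance at most $c\sqrt\e$, every coupling of their
Brownian motions satisfies
\[
\PP\Bigl(\sup_{0\le t\le1}d(B^X_t,B^Y_t)>c\sqrt\e\Bigr)\ge c\sqrt\e .
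\]
\item[(ii)] For every large integer $N$ there are flat $N$-tori $X_N,Y_N$ of diameter at
most $3$ which satisfy Assumption \ref{asmp} in some embedding with $\e=N^{-1/4}$, and such
that
\[
\PP\Bigl(\sup_{0\le t\le1}d(B^{X_N}_t,B^{Y_N}_t)>\tfrac1{100}\Bigr)\to1\qquad(N\to\infty)
\]
uniformly over all embeddings with Hausdorff distance at most $1/100$ and all couplings.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item[(i)] By Theorem \ref{thm:opt}(ii), the law of the Brownian motion, which is continuous
on the class of RCD$(0,\infty)$ spaces by \cite{Suz19}, is not uniformly continuous on it,
even when the diameter is bounded.
\item[(ii)] The optimality of the exponent $1/2$ refers to the Prokhorov distance and to
estimates with high probability. Theorem \ref{thm:path} also bounds every moment of the
uniform distance, but we do not claim that the resulting rate is optimal for a fixed moment.
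We do not claim optimality of the logarithmic factors or of the exponent in Corollary
\ref{cor}.
\end{enumerate}
\end{rem}

\subsection{Historical Remarks}
\begin{description}
\item[(i)] Continuity of the spectrum under a lower Ricci bound is due to Cheeger--Colding
\cite{CC00}. Convergence of heat kernels and heat flows was proved by Ding \cite{Din02},
Gigli--Mondino--Savar\'e \cite{GMS15} and Ambrosio--Honda--Tewodrose \cite{AHT18}.
Convergence of the processes was proved by Ambrosio--Savar\'e--Zambotti \cite{ASZ09} for
log-concave measures and by Suzuki \cite{Suz19} for RCD spaces. These results are
qualitative.
\item[(ii)] Burago--Ivanov--Kurylev \cite{BIK19} obtained quantitative spectral stability for
nonlocal Laplacians at a fixed scale, under a closeness condition which includes ours; see
also Divol \cite{Div26}. Oishi \cite{Ois26} obtained rates for semigroups and heat kernels
of resistance forms, where the metric determines the energy in a different way. We know of
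no earlier rate for path laws on RCD spaces or on Ricci limit spaces.
\item[(iii)] The fact that the Hopf--Lax semigroup propagates upper Laplacian bounds, and its
proof by Wasserstein contraction, are due to Mondino--Semola \cite{MS21}; see also Gigli
\cite{Gig22}. We use a version of this argument in Step 2 of Lemma \ref{lem:key}.
\item[(iv)] Section \ref{sec:pert} combines an integration by parts on path space, in the
spirit of Bismut \cite{Bis84}, with a corrector in the spirit of Kipnis--Varadhan
\cite{KV86}. It relies on Braun's heat kernel on $1$-forms \cite{Bra22}. Misumi
\cite{Mis26} has developed stochastic parallel transport for general Markov processes. We
need only an elementary discrete substitute.
\end{description}

\subsection{Organization of the Paper}
Section \ref{sec:pre} collects known estimates. In Section \ref{sec:pert} we couple the
Brownian motion on one space with a reversible perturbation of it. Section \ref{sec:exa}
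describes the flat examples. We prove Theorem \ref{thm:heat} in Section \ref{sec:heat},
Theorem \ref{thm:path} and Corollary \ref{cor} in Section \ref{sec:path}, and Theorem
\ref{thm:opt} in Section \ref{sec:opt}.

\section{Notation \& Preliminary Results}\label{sec:pre}

\subsection{Notation}
The letters $c,C$ denote positive constants which depend only on $K,N$, and on $M$ when it
is present. Let $(X,d,m)$ be a compact RCD$^*(K,N)$ space. We refer to \cite{EKS15} for the
definition, which is equivalent to RCD$(K,N)$ by \cite{CM21}. The space is geodesic, and
multiplying $d$ by a number $\ge1$ preserves the condition because $K\le0$.

We write $V(x,r)=m(B_r(x))$, $\Lip f$ for the Lipschitz constant and $\lip f$ for the local
slope. The differential $df$ is that of \cite{Gig18}, and $|df|=\lip f$ a.e.\ for Lipschitz
$f$ \cite{Che99}. We set $\E(f)=\int|df|^2dm$ and $P_t=e^{t\Delta}$. The symbol $dp_t(x,\cdot)$
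denotes the differential in the second variable.

We use Strassen's theorem \cite{Str65} in the following form. Two probability measures
$\mu,\mu'$ on a Polish space have a coupling under which the distance exceeds $\rho$ with
probability at most $\beta$ if and only if $\mu(E)\le\mu'(E^\rho)+\beta$ for all closed $E$.
Here $E^\rho$ is the closed $\rho$-neighborhood. This property is preserved under mixtures,
and such couplings can be composed by gluing.

\subsection{Heat Kernel Estimates}
The Bishop--Gromov inequality gives
\begin{equation}\label{vol}
V(x,\lambda r)\le C\lambda^Ne^{C\lambda r}V(x,r)\qquad(\lambda\ge1).
\end{equation}
For $0<t\le2$, with $d=d(x,z)$, we have by \cite[Section 3]{JLZ16}
\begin{equation}\label{gauss}
p_t(x,z)\ge\frac{c\,e^{-d^2/3t}}{V(x,\sqrt t)},\qquad
\bigl(p_t+\sqrt t\,|dp_t|+t|\Delta p_t|\bigr)(x,z)\le\frac{C e^{-d^2/5t}}{V(x,\sqrt t)} .
\end{equation}
The parabolic Harnack inequality stated in \cite[Section 3]{JLZ16} and \eqref{gauss} give,
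for $t\le1$,
\begin{equation}\label{harn}
p_s\le Cp_t\quad(t/2\le s\le t),\qquad p_t+\sqrt t\,|dp_t|\le Cp_{2t}.
\end{equation}
Hamilton's estimate $t|d\log P_tf|^2\le(1-2Kt)\log(\|f\|_\infty/P_tf)$ for bounded positive
$f$ \cite{JZ16}, applied to $f=p_{t/2}(x,\cdot)$, gives for $t\le2$ and $\nu\ge2$
\begin{equation}\label{ham}
|d\log p_t(x,\cdot)|\le\frac{C}{\sqrt t}\Bigl(1+\frac{d(x,\cdot)}{\sqrt t}\Bigr),\qquad
\bigl\|d\log p_t(x,\cdot)\bigr\|_{L^\nu(p_t(x,\cdot)m)}\le C\sqrt{\nu/t}.
\end{equation}
By \cite{AGS14b,Sav14}, for Lipschitz $f$ and all $t>0$,
\begin{equation}\label{be}
\lip P_tf\le e^{-Kt}P_t|df|,\qquad
W_\infty\bigl(p_t(x,\cdot)m,p_t(x',\cdot)m\bigr)\le e^{-Kt}d(x,x').
\end{equation}

We record some standard consequences of \eqref{vol} and \eqref{gauss}. For $t\le1$,
\begin{equation}\label{exit}
\PP^x\Bigl(\sup_{s\le t}d(x,B_s)>\lambda\sqrt t\Bigr)\le Ce^{-c\lambda^2},
\end{equation}
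\begin{equation}\label{reg}
|P_tf-f|\le C\sqrt t\,\Lip f,\qquad \Lip(\Delta P_tf)\le Ct^{-1}\Lip f .
\end{equation}
Writing $\Delta p_t=P_{t/2}\Delta p_{t/2}$, we see that $g=p_t(x,\cdot)$ and
$g=t\Delta p_t(x,\cdot)$ satisfy
\begin{equation}\label{bump}
|g|+\sqrt t\,\lip g\le Ce^{-d(x,\cdot)/\sqrt t}/V(x,\sqrt t).
\end{equation}
Finally, if $w>0$ and $\Lip(\log w)\le1$, then
\begin{equation}\label{weight}
P_tw\le Ce^{Ct}w\qquad(t\ge0).
\end{equation}

\subsection{Hopf--Lax Semigroup}
For Lipschitz $f$ put $Q_sf(x)=\min_{x'\in X}\{f(x')+d^2(x,x')/2s\}$ and $Q_0f=f$. By
\cite[Section 3]{AGS14}, $s\mapsto Q_sf(x)$ is Lipschitz and
\begin{equation}\label{hj}
\partial_sQ_sf(x)=-\tfrac12(\lip Q_sf(x))^2\quad\text{for a.e.\ }s.
\end{equation}
Moreover $s\lip Q_sf(x)$ is at most the largest distance from $x$ to a minimizer $x'$.

\subsection{Heat Kernel on $1$-Forms}
The cotangent module has constant dimension $n_0\le N$ \cite{BS20}. We fix a Borel
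orthonormal frame and identify $1$-forms with maps $X\to\R^{n_0}$. By \cite{Bra22}, the heat
flow on $1$-forms has a matrix-valued kernel $\mathsf h_t(x,z)$, and for Lipschitz $f$
\begin{equation}\label{braun}
\|\mathsf h_t(x,z)\|_{\rm op}\le e^{-Kt}p_t(x,z),\qquad
dP_tf=\int\mathsf h_t(\cdot,z)\,df(z)\,dm(z)\qquad\text{a.e.}
\end{equation}

\section{Reversible Perturbations of Brownian Motions}\label{sec:pert}

In this section there is only one space $X$. Let $n\ge1$, $\tau=1/n$ and $t=\tau/2$. Let
$\varphi:X\times X\to[-\delta,\delta]$ be a \emph{symmetric} Borel function. Define
\begin{equation}\label{kappa}
\kappa(x,z)=p_\tau(x,z)+\int\bigl(p_t(x,x')-p_t(x,z)\bigr)\varphi(x',z)p_t(x',z)\,dm(x').
\end{equation}
By symmetry, $\int\kappa(x,z)dm(z)=1$. By \eqref{harn}, $\kappa=(1+\Phi)p_\tau$ with
$|\Phi|\le C\delta$. So $\kappa$ is a Markov kernel when $\delta$ is small. It describes a
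Brownian step of duration $t$ followed by a reversible perturbation of such a step.

\begin{thm}\label{thm:pert}
Let $\nu\ge2$ be an integer with $\nu\delta^2\le ct$. For every $x\in X$, the chain $(x_k)$
with kernel $\kappa$ and the Brownian motion, both starting at $x$, can be coupled so that
\[
\PP\Bigl(\max_{k\le n}d(x_k,B_{k\tau})>C\nu^{5/2}\delta\Bigr)\le2e^{-\nu}.
\]
\end{thm}

Adding up the errors of the individual steps would give $\delta\sqrt n$ instead of $\delta$.
We obtain the cancellation by writing the perturbation in terms of an antisymmetric flux.

\subsection{The Flux}
\begin{lem}\label{lem:flux}
There is a Borel family of $1$-forms $j_x$ so that the functionals
\[
\ell_x(\omega):=\int\la j_x(z),\omega(z)\ra\,p_\tau(x,z)\,dm(z)
\]
have the following properties.
\begin{enumerate}
\item[(a)] $\ell_x(df)=\int f(z)\Phi(x,z)p_\tau(x,z)\,dm(z)$ for Lipschitz $f$.
\item[(b)] $\|j_x\|_{L^\mu(p_\tau(x,\cdot)m)}\le C\delta\sqrt{\mu t}$ for all $\mu\ge2$.
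\item[(c)] For bounded $\omega$, the function $\ell(\omega):x\mapsto\ell_x(\omega)$ satisfies
$\sum_{k\ge0}e^{-k\tau}\|P_{k\tau}\ell(\omega)\|_\infty\le C\delta\|\omega\|_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Put
\[
I_\omega(x',z)=\int_0^t\!\!\int\bigl\la\omega,\ p_s(x',\cdot)\,dp_{t-s}(z,\cdot)
-p_{t-s}(z,\cdot)\,dp_s(x',\cdot)\bigr\ra\,dm\,ds .
\]
The substitution $s\mapsto t-s$ shows that $I_\omega$ is antisymmetric. By \eqref{harn},
\begin{equation}\label{Ibound}
|I_\omega(x',z)|\le C\sqrt t\,\|\omega\|_\infty\,p_\tau(x',z).
\end{equation}
For $\omega=df$, the inner integral is the derivative in $s$ of
$\int f\,p_s(x',\cdot)p_{t-s}(z,\cdot)\,dm$. Hence $I_{df}(x',z)=(f(z)-f(x'))p_t(x',z)$.
We define
\[
\ell_x(\omega)=\iint p_t(x,x')\varphi(x',z)I_\omega(x',z)\,dm(x')\,dm(z).
\]
Then (a) follows from the symmetry of $\varphi$ and \eqref{kappa}.

By Fubini's theorem, $\ell_x$ is represented by a form $j_x$ with
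\[
|j_x(v)|\,p_\tau(x,v)\le\delta\int_0^t\Bigl[\frac{C\,p_{t+s}(x,v)}{\sqrt{t-s}}
+\int p_t(x,x')\,|dp_s(x',\cdot)|(v)\,dm(x')\Bigr]ds .
\]
Here we used $\int|dp_{t-s}(z,\cdot)|(v)\,dm(z)\le C/\sqrt{t-s}$. By H\"older's inequality,
the second term in the bracket is at most
\[
p_{t+s}(x,v)^{1-1/\mu}\Bigl(\int p_t(x,x')p_s(x',v)\,|d\log p_s(x',\cdot)|^\mu(v)\,dm(x')\Bigr)^{1/\mu}.
\]
We have $p_{t+s}\le Cp_\tau$. Therefore, by \eqref{ham}, the bracket divided by
$p_\tau(x,v)$ has norm at most $C/\sqrt{t-s}+C\sqrt{\mu/s}$ in $L^\mu(p_\tau(x,\cdot)m)$.
Integration in $s$ gives (b).

For (c), put $\rho=p_{k\tau+t}(x,\cdot)$. Since $\varphi I_\omega$ is antisymmetric,
\[
P_{k\tau}\ell(\omega)(x)=\frac12\iint(\rho(x')-\rho(z))\,\varphi(x',z)I_\omega(x',z)\,dm\,dm .
\]
We factor $\rho(x')-\rho(z)$ as a difference of squares, and use the Cauchy--Schwarz
inequality and $\iint(f(x')-f(z))^2p_\tau\le2\tau\E(f)$. This gives
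\[
\iint|\rho(x')-\rho(z)|\,p_\tau(x',z)\,dm\,dm\le C\sqrt{\tau\E(\sqrt\rho)}
\le C\bigl((k+1)^{-1/2}+\sqrt\tau\bigr).
\]
The last step uses \eqref{ham}, together with the convexity of $\rho\mapsto\E(\sqrt\rho)$ when
$k\tau>1$. Now \eqref{Ibound} and summation in $k$ give (c).
\end{proof}

\subsection{Integration by Parts}
In the rest of this section we write $B_k$ for $B_{k\tau}$. With respect to the law of
$(B_1,\dots,B_n)$, the law of the $\kappa$-chain has density $D_n$, where
\[
D_k=\prod_{i<k}\bigl(1+\Phi(B_i,B_{i+1})\bigr)
\]
is a positive martingale. Put $\gamma=e^{(1-K)\tau}$ and
$T(x,z)=\mathsf h_\tau(x,z)/(\gamma p_\tau(x,z))$. We choose a Borel version with
$\|T\|_{\rm op}\le e^{-\tau}$ everywhere, and set
\[
\mathsf T\omega(x)=\int T(x,z)\omega(z)p_\tau(x,z)\,dm(z).
\]
Then $dP_\tau f=\gamma\mathsf T\,df$ a.e.\ by \eqref{braun}.

We dilate these contractions to isometries. Let $e_0,\dots,e_n$ be the inclusions of the
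summands $\R^{n_0}$ in the Euclidean space $(\R^{n_0})^{n+1}$. Let
$\sigma_1,\dots,\sigma_n$ be independent symmetric signs, independent of $B$. Let $\EE_k$ be
the conditional expectation given $(B_i,\sigma_i)_{i\le k}$. Define $U_0=e_0$ and
\[
U_{k+1}=U_kT_k+\sigma_{k+1}e_{k+1}(I-T_k^*T_k)^{1/2},\qquad T_k=T(B_k,B_{k+1}).
\]
The range of $U_k$ lies in the first $k+1$ summands. By induction, each $U_k$ is therefore an
isometric embedding of $\R^{n_0}$. The signs ensure that
\begin{equation}\label{transport}
\EE_k[U_{k+1}\omega(B_{k+1})]=U_k\,\mathsf T\omega(B_k).
\end{equation}
This also holds if $\omega$ depends on $B_k$. Finally set
\[
h_{k+1}=U_{k+1}\,j_{B_k}(B_{k+1}),\qquad A_l=\sum_{k<l}\gamma^{l-k-1}D_kh_{k+1}.
\]

\begin{lem}\label{lem:ibp}
Let $F$ be Lipschitz on $X^n$, and let $d_lF$ be its differential in the $l$-th variable.
With $F$ and $d_lF$ evaluated at $(B_1,\dots,B_n)$, we have
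\[
\EE[(D_n-1)F]=\EE\sum_{l=1}^n\la A_l,U_l\,d_lF\ra .
\]
\end{lem}

\begin{proof}
First let $F=f_1(x_1)\cdots f_n(x_n)$ with Lipschitz $f_i$. Put $u_n=f_n$ and
$u_i=f_iP_\tau u_{i+1}$, and let $\Pi_k=f_1(B_1)\cdots f_k(B_k)$. By Lemma \ref{lem:flux}(a),
\begin{align*}
\EE[(D_{k+1}-D_k)F]&=\EE\bigl[D_k\Pi_k\,\ell_{B_k}(du_{k+1})\bigr]\\
&=\EE\bigl\la D_kh_{k+1},\ \Pi_kU_{k+1}du_{k+1}(B_{k+1})\bigr\ra .
\end{align*}
The Leibniz rule reads $du_i=(P_\tau u_{i+1})df_i+\gamma f_i\mathsf T\,du_{i+1}$. By
\eqref{transport} and backward induction,
\[
\Pi_{i-1}U_i\,du_i(B_i)=\EE_i\sum_{l\ge i}\gamma^{l-i}U_l\,d_lF\qquad(1\le i\le n).
\]
We insert this with $i=k+1$ and sum over $k$ to get the formula.

The law of $(B_1,\dots,B_n)$ has a bounded density with respect to $m^{\otimes n}$. So both
sides are continuous for the norm $\|F\|_{L^2}+\sum_l\|d_lF\|_{L^2}$. The eigenfunctions of
$\Delta$ are Lipschitz, and the expansion of a Lipschitz $F$ in products of eigenfunctions
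converges in this norm. The general case follows.
\end{proof}

\subsection{The Corrector}
\begin{lem}\label{lem:corr}
If $\nu\delta^2\le ct$, then $A^*:=\max_{l\le n}|A_l|$ satisfies
$\|A^*\|_{L^\nu}\le C\nu^{3/2}\delta$.
\end{lem}

\begin{proof}
Let $b(x)=\mathsf Tj_x(x)$, which is bounded, and $\xi=\sum_{k\ge0}\mathsf T^kb$. The series
converges uniformly, and $\xi(x)=\mathsf T(j_x+\xi)(x)$. Put
\[
G(x)=\|j_x\|^2_{L^2(p_\tau(x,\cdot)m)}+2\ell_x(\xi),
\quad\text{so that}\quad
\|j_x+\xi\|^2_{L^2(p_\tau(x,\cdot)m)}=G(x)+P_\tau|\xi|^2(x).
\]
Then $|\xi|^2\le e^{-2\tau}(G+P_\tau|\xi|^2)$. Iterating this and using Lemma
\ref{lem:flux}(b),(c), we obtain
\[
\|\xi\|_\infty^2\le\sum_{k\ge0}e^{-k\tau}\|P_{k\tau}G\|_\infty\le C\delta^2+C\delta\|\xi\|_\infty .
\]
Consequently
\begin{equation}\label{xi}
\|\xi\|_\infty\le C\delta,\qquad\sum_{k<n}\|P_{k\tau}G\|_\infty\le C\delta^2 .
\end{equation}

Let $\zeta_k=U_k\xi(B_k)$ and $\M_l=\zeta_l+\sum_{k\le l}h_k$. By \eqref{transport}, $\M$ is
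a martingale, and
\[
\EE_k|\M_{k+1}-\M_k|^2=\bigl(G+P_\tau|\xi|^2-|\xi|^2\bigr)(B_k).
\]
The last two terms telescope. So \eqref{xi} gives
$\EE_i\sum_{k\ge i}|\M_{k+1}-\M_k|^2\le C\delta^2$.

For a sequence $S$, write $[S]=\sum_{k<n}|S_{k+1}-S_k|^2$. Put $H=\sum_k|h_k|^2$. By Lemma
\ref{lem:flux}(b), $\EE_k|h_{k+1}|^2\le C\delta^2t$ and $\|H\|_{L^\nu}\le C\nu\delta^2$. It
follows that the variables $a_k=|\zeta_k-\zeta_{k-1}|^2\le C\delta^2$ satisfy
$\EE_i\sum_{k\ge i}a_k\le C\delta^2$ for all $i$. The energy inequality \cite{Gar73} then
gives $\EE(\sum_ka_k)^\nu\le\nu!\,(C\delta^2)^\nu$. Since $[\M]\le2H+2[\zeta]$, we conclude
that
\begin{equation}\label{brackets}
\bigl\|[\zeta]^{1/2}\bigr\|_{L^{2\nu}}+\bigl\|[\M]^{1/2}\bigr\|_{L^{2\nu}}\le C\sqrt\nu\,\delta .
\end{equation}

Let $D^*=\max_kD_k$. The function $\Phi(x,\cdot)$ has mean zero and is bounded by $C\delta$.
Hence $\EE D_n^{2\nu}\le\exp(C\nu^2\delta^2n)$, and Doob's inequality gives
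$\|D^*\|_{L^{2\nu}}\le C$. Also $[D]^{1/2}\le C\delta\sqrt n\,D^*\le CD^*$.

Summation by parts shows that $W_l:=\sum_{k<l}D_kh_{k+1}$ equals
\begin{align*}
W_l={}&\sum_{k<l}D_k(\M_{k+1}-\M_k)+\sum_{k<l}(D_{k+1}-D_k)\zeta_k\\
&+\sum_{k<l}(D_{k+1}-D_k)(\zeta_{k+1}-\zeta_k)-D_l\zeta_l+\zeta_0 .
\end{align*}
The first two sums are martingales. Their square functions are at most $D^*[\M]^{1/2}$ and
$C\delta D^*$. The second line is bounded by $CD^*([\zeta]^{1/2}+\delta)$. Burkholder's
inequality for Hilbert-valued martingales holds in $L^\nu$ with constant $\nu-1$
\cite{Bur91}. Together with Doob's inequality and \eqref{brackets}, it gives
$\|\max_l|W_l|\|_{L^\nu}\le C\nu^{3/2}\delta$. Finally,
$A_l=W_l+(\gamma-1)\sum_{k<l}\gamma^{l-k-1}W_k$, so $A^*\le e^{1-K}\max_l|W_l|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
Give $X^n$ the maximum distance. We first check that every $1$-Lipschitz function $g$ on
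$X^n$ satisfies
\begin{equation}\label{l1}
\sum_l|d_lg|\le1\quad\text{a.e.}
\end{equation}
The function $g_s=P_s^{\otimes n}g$ is $e^{-Ks}$-Lipschitz by \eqref{be}, and
$d_lg_s\to d_lg$ in $L^2$ as $s\to0$. Since $p_s$ is Lipschitz, the increment of $g_s$ under a
move of size at most $\rho$ equals the sum of its increments in the single variables, up to
$O(\rho^2)$. We maximize in each variable, divide by $\rho$, and let $\rho\to0$. Thus the
sum over $l$ of the quantities
\[
\liminf_{\rho\to0}\frac1\rho\sup_{d(x_l',x_l)\le\rho}
\bigl(g_s(\dots,x_l',\dots)-g_s(\dots,x_l,\dots)\bigr)
\]
is at most $e^{-Ks}$. The $l$-th quantity is an upper gradient in the $l$-th variable, so it
dominates $|d_lg_s|$ a.e. This proves \eqref{l1}.

By Lemma \ref{lem:corr}, we can choose $\Xi=C\nu^{3/2}\delta$ with
$\EE(A^*/\Xi)^\nu\le e^{-\nu}$. Let $E\subset X^n$ be closed and nonempty. Put
\[
g=\operatorname{dist}(\cdot,E),\qquad\rho=\nu\Xi,\qquad F=\bigl(1-e^{(g-\rho)/\Xi}\bigr)_+ .
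\]
By \eqref{l1} and the chain rule, $\sum_l|d_lF|\le\Xi^{-1}(1-F)\1_{\{g<\rho\}}$ a.e. Lemma
\ref{lem:ibp} now gives
\[
(1-e^{-\nu})\,\EE[D_n\1_E]\le\EE[D_nF]
\le\EE\Bigl[F+\frac{A^*}{\Xi}(1-F)\1_{\{g<\rho\}}\Bigr]\le\PP(g<\rho)+e^{-\nu}.
\]
In the last step we used $A^*/\Xi\le1+(A^*/\Xi)^\nu$. Strassen's theorem completes the proof.
\end{proof}

\section{Examples}\label{sec:exa}

\begin{exa}[Homothetic Flat Tori]\label{exa:tori}
Let $N\ge1$ be an integer and $\sigma>0$. There is a lattice $\Lambda\subset\R^N$ with
minimal distance at least $\sigma$ and covering radius at most $3\sigma/2$. We recall the
argument of Rogers \cite{Rog50}. Take a maximal lattice with minimal distance at least
$\sigma$. If its covering radius $\mu$ exceeded $3\sigma/2$, then some $v\in\Lambda/3$ would
be at distance at least $2\mu/3>\sigma$ from $\Lambda$. The lattice
$\Lambda\cup(\Lambda\pm v)$ would contradict maximality.

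For $0<\eta\le1$ put
\[
X=\R^N/\Lambda,\qquad Y=\R^N/(1+\eta)\Lambda .
\]
These spaces are flat, and their diameters are at most $3\sigma$. The homothety $X\to Y$
preserves the normalized volumes and distorts distances by at most $3\eta\sigma/2$. Gluing
along its graph, we get Assumption \ref{asmp} with $\e=\eta\sigma$, provided that
$\eta\sigma\le1/4$.
\end{exa}

For a path $\gamma$ in a torus, let $\disp\gamma\in\R^N$ be the difference of the endpoints of
a lift. Two nearby paths must wind in the same way, and this rigidity does not depend on the
embedding.

\begin{lem}\label{lem:wind}
Let the tori of Example \ref{exa:tori} be isometrically embedded in a metric space, with
Hausdorff distance at most $\rho:=\sigma/100$. There is a linear map $A$ with
$A\Lambda=(1+\eta)\Lambda$ and $\|A\|_{\rm op}\le3$ such that
\[
|\disp\gamma'-A\disp\gamma|\le10\sigma
\]
for all paths $\gamma$ in $X$ and $\gamma'$ in $Y$ at uniform distance at most $\rho$.
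\end{lem}

\begin{proof}
Call a path in $X$ and a path in $Y$ \emph{companions} if their uniform distance is at most
$5\rho$. Every path has a companion, and its endpoints can be prescribed within $\rho$ of the
given ones. To see this, cut the path into pieces of diameter at most $\rho$, move the
division points to the other space, and join them by geodesics. A path of length $l$ has such
a companion of length at most $3(l+\rho)$.

Two loops in the same torus at uniform distance less than $\sigma/2$ have the same
displacement. Hence the displacement of a companion loop of $\gamma$ does not depend on the
companion, and it does not change under a homotopy of $\gamma$. It is additive under
concatenation. So it defines a homomorphism $A:\Lambda\to(1+\eta)\Lambda$. Exchanging $X$ and
$Y$ gives its inverse. We have $|A\lambda|\le3(|\lambda|+\rho)$ on $\Lambda$, so the linear
extension has norm at most $3$.

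Finally, close $\gamma$ by a geodesic of length at most $3\sigma/2$. Close $\gamma'$ by a
companion of this geodesic, of length at most $5\sigma$. The two loops are companions, and the
estimate follows.
\end{proof}

\section{Proof of Theorem \ref{thm:heat}}\label{sec:heat}

We prove a self-improving inequality for the error in (i). Functions on $X$ and on $Y$ are
regarded as functions on $\Omega$. Since both measures have full support, every point of $X$
or $Y$ belongs to a pair in $\Omega$. We use McShane's theorem freely to extend Lipschitz
functions to $Z$.

\subsection{Comparison of Resolvents}
In this subsection we work at unit scale. We assume that $q$ is concentrated on
$\Omega=\{d\le\eta\}$ with $\eta\le1$, and that for some $\theta\ge\eta$
\begin{equation}\label{H}
|P^X_tf-P^Y_tf|\le\theta\Lip f\quad\text{on $\Omega$, for all $t\le1$ and all Lipschitz $f$ on $Z$.}
\end{equation}
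If $g$ is Lipschitz on $X$ and $\tilde g$ is continuous on $Y$, then extending $g$ shows that
\begin{equation}\label{H2}
\sup_\Omega|P^X_tg-P^Y_t\tilde g|\le\sup_\Omega|g-\tilde g|+2\theta\Lip g\qquad(t\le1).
\end{equation}
By iteration, \eqref{H} holds for all $t$ with $Ce^{Ct}\theta$ in place of $\theta$. We fix
$\lambda=\lambda(K,N)$ larger than the exponential rates in this bound and in \eqref{weight},
by at least $1-K$. Put $R^X=(\lambda-\Delta_X)^{-1}$ and $R^Y=(\lambda-\Delta_Y)^{-1}$.

Let $w:Z\to(0,1]$ satisfy $\Lip(\log w)\le1$, and put
\[
\|g\|_w=\|g/w\|_\infty+\Lip(g/w),\qquad V_w=\int w\,dm_X .
\]
The number $V_w$ is comparable to $\int w\,dm_Y$. On the geodesic spaces $X$ and $Y$, the norm
$\|g\|_w$ is comparable to $\sup(|g|+\lip g)/w$. A function on $X$ or $Y$ extends to $Z$ with
the same norm.

\begin{lem}\label{lem:key}
If $\|g\|_w\le1$ on $Z$, then for every $0<h\le1$
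\[
\Bigl|\int gR^Xg\,dm_X-\int gR^Yg\,dm_Y\Bigr|\le C\Bigl(\frac\eta h+h\,\theta\log\frac3\eta\Bigr)V_w .
\]
\end{lem}

The essential point is the small factor $h$ in front of the unknown error $\theta$.

\begin{proof}
Let $u=R^Xg$ and $\tilde u=R^Yg$, so that $\Delta u=\lambda u-g$ and
$\Delta\tilde u=\lambda\tilde u-g$. By \eqref{be} and \eqref{weight}, the four functions
$u,\tilde u,\Delta u,\Delta\tilde u$ have $\|\cdot\|_w\le C$. By \eqref{H},
\[
|u-\tilde u|+|\Delta u-\Delta\tilde u|\le C\theta\quad\text{on }\Omega .
\]
For $0\le s\le1$ put
\[
u_s=Q^X_su,\quad\tilde u_s=Q^Y_s\tilde u,\quad v_s=u_s-u,\quad\tilde v_s=\tilde u_s-\tilde u .
\]

\emph{Step 1: the Hopf--Lax flows are close.}
Let $\|f\|_w\le C$ on $Z$. A minimizer $x'$ for $Q^X_sf(x)$ lies within $2s\Lip f\le C$ of $x$,
and $w$ is comparable to $w(x)$ on that ball. Therefore
\begin{equation}\label{local}
d(x,x')\le Csw(x),\qquad|Q^X_sf-f|\le Csw^2,\qquad\lip Q^X_sf\le Cw .
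\end{equation}
The same holds on $Y$. We claim that
\begin{equation}\label{Qclose}
|Q^X_sf-Q^Y_sf|\le C\eta w\quad\text{on }\Omega .
\end{equation}
Let $(x,y)\in\Omega$. If $sw(x)\le\eta$, the claim follows from \eqref{local}. Otherwise choose
$y'$ with $(x',y')\in\Omega$. Using $y'$ as a competitor gives
\[
Q^Y_sf(y)\le Q^X_sf(x)+C\eta w(x)+2\eta\,d(x,x')/s+2\eta^2/s\le Q^X_sf(x)+C\eta w(x).
\]
The opposite inequality is proved in the same way.

Let $\hat u$ be an extension of $\tilde u$ to $Z$ with $\|\hat u\|_w\le C$. On $X$ put
$z_s=Q^X_s\hat u-u_s$. The map $Q^X_s$ is a contraction in the uniform norm. With
\eqref{Qclose} we get
\begin{equation}\label{z}
|z_s|\le C\theta,\qquad\tilde v_s-v_s=z_s-z_0+O(\eta w),\qquad|\tilde v_s-v_s|\le C\theta .
\end{equation}

\emph{Step 2: the Laplacian of $v_s$ is small.}
Let $x'$ be a minimizer for $u_s(x)$, and let $0<\sigma\le1$. We integrate the inequality
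$u_s(z)\le u(z')+d^2(z,z')/2s$ against a coupling of the heat kernels at $x$ and $x'$ given by
\eqref{be}. This yields
\[
P_\sigma u_s(x)-u_s(x)\le P_\sigma u(x')-u(x')+(e^{-2K\sigma}-1)\frac{d^2(x,x')}{2s}.
\]
The function $P_\sigma u-u=\int_0^\sigma P_r\Delta u\,dr$ has slope at most $C\sigma w$. By
\eqref{local}, it follows that $P_\sigma v_s-v_s\le C\sigma sw$. The left-hand side has
integral zero, so
\begin{equation}\label{lapv}
\|v_s-P_\sigma v_s\|_{L^1}\le C\sigma sV_w .
\end{equation}
Letting $\sigma\to0$, we obtain $|\int\la dv_s,d\psi\ra\,dm_X|\le CsV_w\|\psi\|_\infty$ for
every Lipschitz $\psi$. The same statements hold for $\tilde v_s$.

\emph{Step 3: a weak estimate for $\tilde v_s-v_s$.}
By \eqref{hj},
\[
\partial_sz_s=-\la du_s,dz_s\ra-\tfrac12|dz_s|^2\le-\la du_s,dz_s\ra .
\]
Let $\psi\ge0$ be a function on $Z$ with $\|\psi\|_\infty+\Lip\psi\le C$. We multiply by $\psi$
and integrate by parts, writing $u_s=u+v_s$ and using Step 2. For a.e.\ $s$ we get
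\begin{equation}\label{dz}
\frac d{ds}\int\psi z_s\,dm_X\le\int z_s\bigl(\psi\Delta u+\la du_s,d\psi\ra\bigr)dm_X+Cs\theta V_w .
\end{equation}
The right-hand side is at most $C\theta V_w$. By \eqref{z}, it follows that
$\int\psi(\tilde v_s-v_s)\,dq\le C(\eta+s\theta)V_w$. Here it does not matter whether $\psi$ is
evaluated at the point of $X$ or of $Y$. Exchanging $X$ and $Y$ gives the opposite inequality.
Adding a constant to $\psi$ removes the sign condition. Thus, taking for $\psi$ an extension of
$\Delta u$,
\begin{equation}\label{weak}
\Bigl|\int(\tilde v_s-v_s)\Delta u\,dq\Bigr|+\Bigl|\int(z_s-z_0)\Delta u\,dm_X\Bigr|
\le C(\eta+s\theta)V_w .
\end{equation}
Now we use \eqref{dz} with $\psi=1$ and integrate over $[0,h]$. With \eqref{z} and
\eqref{weak} we obtain
\[
\int(\tilde v_h-v_h)\,dq\le h\int(\tilde u-u)\Delta u\,dq+C(\eta+h^2\theta)V_w .
\]
The left-hand side can be computed by \eqref{hj}. Hence
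\begin{equation}\label{avg}
\frac1h\int_0^h\bigl(\E_X(u_s)-\E_Y(\tilde u_s)\bigr)ds
\le2\int(\tilde u-u)\Delta u\,dq+C\Bigl(\frac\eta h+h\theta\Bigr)V_w .
\end{equation}

\emph{Step 4: removing the flow.}
We have $\E_X(u_s)=\E_X(u)-2\int v_s\Delta u\,dm_X+\E_X(v_s)$, and similarly on $Y$. By
\eqref{weak}, $|\tilde v_s|\le Csw$ and $|\Delta u-\Delta\tilde u|\le C\theta$, the middle terms
on $X$ and $Y$ differ by at most $C(\eta+s\theta)V_w$.

For the last terms put $b_\sigma=v_s-P^X_\sigma v_s$ and
$\tilde b_\sigma=\tilde v_s-P^Y_\sigma\tilde v_s$. The spectral theorem gives
\[
\E_X(v_s)=\int v_sb_1\,dm_X+\sum_{k\ge1}2^{k-1}\int b_{2^{-k}}^2\,dm_X ,
\]
and similarly on $Y$. By \eqref{H2}, \eqref{z} and \eqref{reg}, we have
$|b_\sigma-\tilde b_\sigma|\le C\min(\theta,\sqrt\sigma)$ on $\Omega$. We pair this uniform
bound with the $L^1$ bound \eqref{lapv}, and obtain
\[
|\E_X(v_s)-\E_Y(\tilde v_s)|\le CsV_w\Bigl(\theta+\sum_{k\ge1}\min(\theta,2^{-k/2})\Bigr)
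\le Cs\theta V_w\log\frac3\eta .
\]
So \eqref{avg} becomes
\[
\E_X(u)-\E_Y(\tilde u)-2\int(\tilde u-u)\Delta u\,dq
\le C\Bigl(\frac\eta h+h\theta\log\frac3\eta\Bigr)V_w .
\]
By the resolvent equations, the left-hand side equals
\[
\lambda\int(u-\tilde u)^2dq+\int g\tilde u\,dm_Y-\int gu\,dm_X+O(\eta V_w).
\]
We drop the square and then exchange $X$ and $Y$. This proves the lemma.
\end{proof}

\subsection{Proof of (i)}
We return to Assumption \ref{asmp}. By \eqref{reg}, we may assume that $\e$ is smaller than a
constant depending on $K,N$. Let $F$ be the smallest number $\ge\e$ such that
\[
|P^X_tf-P^Y_tf|\le F\Lip f\quad\text{on $\Omega$, for all $t\le L^{-2}$ and all Lipschitz $f$.}
\]
It is finite by \eqref{reg}. Fix $(x,y)\in\Omega$, a $1$-Lipschitz function $f$, and
$t\le L^{-2}$. If $t\le2\e^2$, then $|P^X_tf(x)-P^Y_tf(y)|\le C\e$. Otherwise put
\[
\Theta(\sigma)=\int u\rho\,dq,\qquad u=P^X_\sigma f,\quad\rho=p^Y_{t-\sigma}(y,\cdot),
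\qquad\e^2\le\sigma\le t-\e^2 .
\]
By \eqref{reg} and \eqref{be}, the values of $\Theta$ at the two endpoints are
$P^Y_tf(y)+O(\e)$ and $P^X_tf(x)+O(\e)$. We claim that, for every $0<h\le1$,
\begin{equation}\label{theta}
|\Theta'(\sigma)|\le CL^{N+1}\Bigl(\frac1\sigma+\frac1{t-\sigma}\Bigr)\Bigl(\frac\e h+hLF\Bigr).
\end{equation}

Fix $\sigma$, let $r=\sqrt{t-\sigma}\in[\e,1/L]$, and divide all distances by $r$. The rescaled
spaces satisfy \eqref{H} with $\eta=\e/r$ and $\theta=F/r$. From now on, distances, balls and
operators refer to the rescaled spaces. Put $g=(\lambda-\Delta_X)u$ and
$g'=(\lambda-\Delta_Y)\rho$. Then
\begin{equation}\label{theta2}
r^2\Theta'(\sigma)=\int(\rho\Delta_Xu-u\Delta_Y\rho)\,dq=\int(g'R^Xg-gR^Yg')\,dq .
\end{equation}
By \eqref{reg}, $\Lip g\le\Gamma:=Cr(1+r^2/\sigma)$. We extend $g$ to $Z$. The last integral in
\eqref{theta2} vanishes for constant $g$, so we may assume $g(y)=0$.

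Write $d_y=d(y,\cdot)$ and $V=m_Y(B_1(y))$. By \eqref{bump}, $g'$ extends to $Z$ with
$\|g'\|_{e^{-d_y}}\le C/V$. Put $w=\exp(-(d_y-4L)_+)$. Since $r\le1/L$ is small, \eqref{vol}
gives
\[
\int e^{-d_y/2}\,d(m_X+m_Y)\le CV,\qquad V_w\le CL^NV .
\]
By \eqref{weight}, $|R^Xg|\le C\Gamma e^{d_y/2}$. So, up to an error $C\Gamma\eta$, the
expression \eqref{theta2} equals the symmetric bilinear form
\[
\mathfrak b(g,g')=\int g'R^Xg\,dm_X-\int g'R^Yg\,dm_Y .
\]
Split $g=g_1+g_2$, where $g_1=(1-(d_y-4L)_+)_+\,g$. We have $|g_2|\le C\Gamma e^{-L}e^{d_y/2}$,
and hence $|\mathfrak b(g_2,g')|\le C\Gamma\e\le C\Gamma\eta$ by \eqref{weight}. We also have
$\|g_1\|_w\le C\Gamma L$ and $\|g'\|_w\le C/V$. Lemma \ref{lem:key} and polarization give
\[
|\mathfrak b(g_1,g')|\le C\Gamma L^{N+1}(\eta/h+h\theta L).
\]
Substituting the values of $\Gamma,\eta,\theta$ proves \eqref{theta}.

We integrate \eqref{theta} and take the supremum over $f$, $t$ and $(x,y)$. The result is
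\[
F\le CL^{N+2}\e/h+ChL^{N+3}F .
\]
With $h=1/(2CL^{N+3})$, we get $F\le C\e L^{2N+5}$. To reach any time $t\le1$, we use the
analogue of \eqref{H2} on at most $L^2+1$ consecutive intervals, together with \eqref{be}. Thus
\begin{equation}\label{e1}
|P^X_tf-P^Y_tf|\le\e_1\Lip f\quad\text{on $\Omega$ for $t\le1$},\qquad\e_1:=C\e L^{2N+7}.
\end{equation}
By Kantorovich duality, this is (i).\qed

\subsection{Proof of (ii)}
\begin{lem}\label{lem:log}
Let $\e_1\le\varrho\le1$. If $f>0$ on $Z$ and $\Lip(\log f)\le1/\varrho$, then
\[
|\log P^X_tf-\log P^Y_tf|\le C\frac{\e_1}{\varrho}\Bigl(1+\frac{tL}{\varrho^2}\Bigr)
\quad\text{on $\Omega$, for }t\le1 .
\]
\end{lem}

\begin{proof}
First let $t\le c\varrho^2/L$, and assume only $\Lip(\log f)\le e^{-K}/\varrho$. Fix
$(x,y)\in\Omega$ and normalize $f(x)=1$. Truncating $f$ from above and below at suitable
constants, we get a function $\bar f\ge c$ which is $C/\varrho$-Lipschitz and equals $f$ on
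$B_{2\varrho}(x)$. By \eqref{gauss}, the numbers $P^X_t|f-\bar f|(x)$ and $P^Y_t|f-\bar f|(y)$
are at most $C\e$. By \eqref{e1} applied to $\bar f$, the numbers $P^X_tf(x)$ and $P^Y_tf(y)$
differ by at most $C\e_1/\varrho$. Both are at least $c$, so their logarithms also differ by at
most $C\e_1/\varrho$.

For general $t$, \eqref{be} gives $\Lip(\log P^X_sf)\le e^{-K}/\varrho$ for all $s\le1$. We
extend these logarithms to $Z$ and apply the first case on $1+CtL/\varrho^2$ consecutive
intervals. The errors add, because $P^Y_s$ preserves inequalities between functions.
\end{proof}

Let $x,y,x',y',t$ be as in (ii), and put
\[
\alpha=p^X_t(x,x'),\qquad\beta=p^Y_t(y,y'),\qquad
J=\int p^X_{t/2}(x,\cdot)\,p^Y_{t/2}(y',\cdot)\,dq .
\]
By \eqref{gauss}, $\alpha\ge c\e^{C}/V(x,\sqrt t)$. We claim that $f=p^X_{t/2}(x,\cdot)+\alpha$
satisfies $\Lip(\log f)\le C\sqrt{L/t}$. This follows from \eqref{ham} within distance
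$C\sqrt{tL}$ of $x$, and from \eqref{gauss} outside that ball.

Extend $\log f$ to $Z$ and apply Lemma \ref{lem:log} at $(x',y')$, with time $t/2$ and
$\varrho=c\sqrt{t/L}$. We have $P^X_{t/2}f(x')=2\alpha$ and
$P^Y_{t/2}f(y')=e^{O(\e/\varrho)}(J+\alpha)$. Hence
\[
J=(1+O(\delta_0))\,\alpha,\qquad\delta_0=\e L^{2N+10}/\sqrt t .
\]
The same argument, with the function $p^Y_{t/2}(y',\cdot)+\beta$ and the pair $(x,y)$, gives
$J=(1+O(\delta_0))\beta$. This proves (ii).\qed

\section{Proof of Theorem \ref{thm:path}}\label{sec:path}

By \eqref{exit}, we may assume that $\e$ is smaller than a constant depending on $K,N,M$.
Choose an integer $n$ so that
\[
t=\frac1{2n}\in[\e L^{2N+11},\,2\e L^{2N+11}],
\]
and put $\tau=2t$ and $\nu=\lceil(M+1)L\rceil$. Note that $n\le1/\e$.

The idea is to compare both Brownian motions with a chain which alternates between the two
spaces. Disintegrate
\[
q(dx,dy)=m_X(dx)S(x,dy)=m_Y(dy)S^*(y,dx),
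\]
with Borel kernels which move every point by at most $\e$. Starting from $x_0=x$, define
\[
x_k\xrightarrow{\ P^X_t\ }x_k'\xrightarrow{\ S\ }y_k
\xrightarrow{\ P^Y_t\ }y_k'\xrightarrow{\ S^*\ }x_{k+1}.
\]
By \eqref{exit}, outside an event of probability $C\e^{M+1}$,
\begin{equation}\label{alt}
d(x_k,y_k)\le C\sqrt{tL}\qquad(0\le k\le n).
\end{equation}

The transition from $x_k'$ to $x_{k+1}$ has the symmetric density
\[
\kappa_0(x',z)=\iint p^Y_t(y',z')\,S(x',dy')\,S(z,dz')
\]
with respect to $m_X$. Put
\[
\varphi(x',z)=\Bigl(\frac{\kappa_0(x',z)}{p^X_t(x',z)}-1\Bigr)\1_{\{d(x',z)\le M'\sqrt{tL}\}} .
\]
Here $M'$ is so large that, for each $x'$, both $\kappa_0(x',\cdot)$ and $p^X_t(x',\cdot)$ give
mass at most $\e^{M+2}$ to the complement of this ball. By Theorem \ref{thm:heat}(ii),
\[
|\varphi|\le\delta:=C\e L^{2N+10}/\sqrt t\le C\sqrt t/L .
\]
In particular $\nu\delta^2\le ct$ for small $\e$.

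Since $\kappa_0$ and $p^X_t$ are symmetric Markov kernels, we have
$|\int\varphi(x',z)p^X_t(x',z)\,dm_X(x')|\le2\e^{M+2}$. So the kernel $\kappa$ of \eqref{kappa}
differs by at most $C\e^{M+2}$ in total variation from the kernel of $(x_k)$, which is
$\int p^X_t(x,x')\kappa_0(x',z)\,dm_X(x')$. Thus $(x_k)_{k\le n}$ can be coupled to coincide with
the $\kappa$-chain outside probability $C\e^{M+1}$. By Theorem \ref{thm:pert}, it can be coupled
with the Brownian motion starting at $x$ so that
\[
\max_{k\le n}d(x_k,B^X_{k\tau})\le C\nu^{5/2}\delta\le CL^{3/2}\sqrt t
\]
outside probability $C\e^{M+1}$.

The construction is symmetric in $X$ and $Y$. So, conditionally on $y_0$, the same estimate holds
for $(y_k)$ and the Brownian motion on $Y$ starting at $y_0$. Applying \eqref{be} at each step,
we couple the latter, at the times $k\tau$, with the Brownian motion starting at $y$. Their
distance is at most $e^{-K}d(y_0,y)$, which is at most $C\sqrt{tL}$ on the event \eqref{alt}.

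We glue these couplings and fill in the two paths with their conditional laws given the values at
the times $k\tau$. By \eqref{exit}, outside probability $C\e^{M+1}$, neither path oscillates by
more than $C\sqrt{tL}$ on any interval $[k\tau,(k+1)\tau]$. Altogether,
\[
\sup_{0\le s\le1}d(B^X_s,B^Y_s)\le CL^{3/2}\sqrt t\le C\sqrt\e\,L^{N+7}
\]
outside an event of probability $C\e^{M+1}\le\e^M$.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{vol}, we can choose $\rho=C\beta^{1/N}\ge\beta^{1/N}$ so that every open ball of radius
$\rho$ in $X$ or $Y$ has mass greater than $\beta$. Then $Y\subset X^{\rho+\beta}$. Let
$E\subset X$ be closed and nonempty. If $X\subset E^\rho$, then $m_Y(E^{3\rho})=1$. Otherwise, by
connectedness, some point of $X$ is at distance exactly $\rho$ from $E$. The open ball of radius
$\rho$ around it lies in $E^{2\rho}\setminus E$. Hence
\[
m_X(E)+\beta\le m_X(E^{2\rho})\le m_Y(E^{3\rho})+\beta .
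\]
In both cases $m_X(E)\le m_Y(E^{3\rho})$. By Strassen's theorem, $W_\infty(m_X,m_Y)\le3\rho$. If
$3\rho\le1/4$, we apply Theorem \ref{thm:path} with $\e=3\rho$. Otherwise the claim is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

We take the tori of Example \ref{exa:tori}, embedded with Hausdorff distance at most
$\sigma/100$, and any coupling of their Brownian motions on $[0,1]$. Put $G=\disp B^X$ and
$G'=\disp B^Y$. Both are centered Gaussian vectors with covariance $2I$. Let $E$ be the event
that the two paths stay within $\sigma/100$ of each other. By Lemma \ref{lem:wind},
\[
|G'-AG|\le10\sigma\quad\text{on }E,\qquad|\det A|=(1+\eta)^N,\qquad\|A\|_{\rm op}\le3 .
\]

(i) Take circles, with $\eta=\sqrt{20\e}$ and $\sigma=\eta/20$. Then $\eta\sigma=\e$ and
$A=\pm(1+\eta)$. On $E$, the inequality $|G|>1$ implies $|G'|>1+\eta/2$. Therefore
\[
\PP(E^c)\ge\PP(|G|>1)-\PP(|G'|>1+\eta/2)\ge c\eta .
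\]
Both $\eta$ and $\sigma/100$ are constant multiples of $\sqrt\e$, so (i) follows.

(ii) Take $\sigma=1$ and $\eta=N^{-1/4}$. By the inequality of arithmetic and geometric means,
\[
\EE|AG|^2=2\|A\|_{\rm HS}^2\ge2N(1+\eta)^2,\qquad\text{while}\qquad\EE|G'|^2=2N .
\]
By the Gaussian Poincar\'e inequality, the variances of $|AG|$ and $|G'|$ are at most $18$ and
$2$. Hence the mean of $|AG|-|G'|$ is at least $\sqrt2\,N^{1/4}-5$, and its variance is at most
$40$. On $E$ this variable is at most $10$. Chebyshev's inequality gives
$\PP(E)=O(N^{-1/2})$, uniformly in the embeddings and the coupling.\qed

\end{document}
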